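\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title[Uniqueness of the Conway--Parker algebra]
{Trace identities and the uniqueness\\
of the Conway--Parker algebra}
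\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two trace identities, of degrees two and four, determine the
$783$-dimensional Conway--Parker algebra and hence the largest Fischer
group.  No automorphism, idempotent, or coordinate system is assumed.
More generally, the coefficients of any such pair of identities on a
Hermitian algebra obey two inequalities.  In dimension at least four, the
first is an equality exactly for the four simple Jordan algebras of degree
three, the largest of which belongs to $E_6$.  The second is an equality for
exactly three algebras.  They have dimensions $6$, $27$, and $783$, and they
belong to the groups $3.S_7$, $3.\Omega_7(3).2$, and $3.\Fi_{24}$.

As an application, the distance-regular graph of $3.\Fi_{24}$ on $920808$
vertices is determined by its intersection array, and the one-parameter
family of arrays containing it is realized by exactly three graphs.
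\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{Hermitian algebra} is a finite-dimensional complex vector space $A$
with a positive-definite Hermitian form $(x,y)$, linear in $x$, and a
commutative conjugate-bilinear product $*$ for which
\[
                         \Phi(x,y,z)=(x,y*z)
\]
is symmetric.  It is the same thing as a cubic form on a Hermitian space.
Isomorphisms and automorphisms are understood to be isometric.  The map
$L_x:y\mapsto x*y$ is conjugate-linear, so its even powers have traces.  We
call $A$ \emph{balanced} if there are real numbers $\delta>0$, $\alpha$,
$\beta$ such that
\begin{equation}
 \tr L_x^2=\delta\,(x,x),\qquad
 \tr L_x^4=\alpha\,(x*x,x*x)+2\beta\,(x,x)^2               \label{eq:balanced}
\end{equation}
for all $x\in A$.  We prove that exactly one Hermitian algebra satisfies
\[
 \tr L_x^2=98\,(x,x),\qquad \tr L_x^4=10\,(x*x,x*x)+22\,(x,x)^2,
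\]
apart from the zero space.  Its dimension, its $306936$ root rays, and the
$3$-transposition group $\Fi_{24}$ all come out of these two equations.  The
numbers $98$, $10$, $22$ are in turn singled out by an extremal problem, whose
opposite extreme is the series of Jordan algebras ending with the cubic form
of $E_6$.

\paragraph{\textbf{The uniqueness problem.}}
The $783$-dimensional algebra goes back to Norton~\cite{NortonFi24}, and its
multiplication table is due to Conway and Parker~\cite{Atlas}.  H\"ohn
\cite{Hoehn} recently built the three Fischer groups from this table.  Two
numerical facts drive his proof: a contraction of five copies of the cubic
tensor equals $1002$ times the tensor, and the number of root rays equals
$\dim\Sym^2\mathbb C^{783}$.  He verifies both in Golay coordinates.  This
leaves open whether such facts characterize the algebra, and whether they can
occur in other dimensions.

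The question is an instance of a problem emphasized by
Griess~\cite{GriessNonassoc}.  Groups of Lie type act on algebras defined by
short identities, whereas the algebras of the sporadic groups are usually
defined by a multiplication table, by the group itself, or by a postulated
family of idempotents.  The identities \eqref{eq:balanced} supply axioms of
the first kind for $\Fi_{24}$.

\paragraph{\textbf{Earlier work.}}
Cubic forms with an adjoint identity were classified by
Springer~\cite{Springer}; see also~\cite{EKP}.  Cvitanovi\'c
\cite[Chapter~18]{Cvitanovic} treats the resulting $E_6$ family with the
graphical calculus that we use below.  The $27$-dimensional algebra of
$3.\Omega_7(3)$ was studied by Griess~\cite{GriessCubic}.  Trace formulas for
the Monster algebra are due to Norton and were derived from vertex operator
algebras by Matsuo~\cite{Matsuo}.  Hall~\cite{HallTransposition} surveys the
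passage from algebras with given axes to transposition groups.  In our setting
the main task is to prove that any such vectors exist.

The three graphs in part~E below belong to the family
$\mathrm{AT4}(p,q,r)$ of Juri\v si\'c and Koolen~\cite{JKKrein}.  The two
smaller ones were known to be unique~\cite{HallPetersen,JKClassification}.  We
know of no earlier proof for the largest.  Our arrays are those with
$r=(p+q^3)/(p+q)=3$; the first of these equations is the boundary case
considered by Xia, Lee, and Koolen~\cite{XLK}.

\paragraph{\textbf{Outline.}}
Section~\ref{sec:balanced} turns \eqref{eq:balanced} into rules for removing
cycles of lengths two and four from a tensor contraction.  In
Section~\ref{sec:hexagon} we regard the cycle of length six as an operator and
compute the variance of its spectrum on one subspace.  The variance factors,
and this gives the second of the two inequalities.

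Section~\ref{sec:roots} treats the case in which that inequality is an
equality.  We write down the low moments that a system of roots would have to
possess.  Vanishing of the variance makes a family of matrices commute, and
the joint eigenvalues are the roots.  This way of recovering points from
moments is modelled on the flat extensions of Curto and
Fialkow~\cite{CurtoFialkow}.  Section~\ref{sec:group} passes from roots to
groups by adapting three arguments of~\cite{Hoehn}, and then proves uniqueness
using Fischer's theorem and three known Schur multipliers.  The classification
of finite simple groups is not used.  Section~\ref{sec:graphs} proves
existence and treats the graphs.

\begin{maintheorem}
In parts \textup{A--D}, let $A$ be a balanced algebra of dimension $m\geq4$
which is not an orthogonal sum of one-dimensional algebras.
\begin{enumerate}[label=\textup{\Alph*.},leftmargin=2.8em]
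\item After the product is multiplied by a suitable positive number,
$\beta=\alpha+1>0$.  With this normalization,
$\beta m=(\delta-\beta)(\delta+1)$ and
\[
                    \delta\geq2,\qquad \delta\geq\alpha^2-2 .
\]
\item Exactly four algebras have $\delta=2$.  Their cubic forms are the
determinants of the simple complex Jordan algebras of degree three, and
$m=6$, $9$, $15$, $27$.
\item Suppose $\delta=\alpha^2-2$, and put $a=\alpha-1$.  The equations
\[
                       (r,r)=a,\qquad r*r=(a+1)r
\]
have exactly $3\binom{m+1}{2}$ solutions.  For each of them, the map
$\tau_r(x)=x*r-(r,x)r$ is a conjugate-linear involutory automorphism.
\item Exactly three algebras have $\delta=\alpha^2-2$:
\[
\begin{array}{r|rrr|l}
 m&\delta&\alpha&\beta&\text{group generated by the }\tau_r\\ \hline
 6&7&3&4&3.S_7\\
 27&14&4&5&3.\Omega_7(3).2\\
 783&98&10&11&3.\Fi_{24}
\end{array}
\]
The last is the complex Conway--Parker algebra.
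\item Let $a\geq2$ be an integer, and put
\[
\begin{gathered}
 p=\tfrac12a(a^2-3),\qquad k=a(ap+p+a),\\
 b_1=(a^2-1)(p+1),\qquad c_2=\tfrac13a(p+a).
\end{gathered}
\]
A distance-regular graph with intersection array
$\{k,b_1,2c_2,1;1,c_2,b_1,k\}$ exists if and only if $a\in\{2,3,9\}$, and it
is then unique.  In particular, there is only one graph with array
\[
             \{31671,28160,2160,1;\;1,1080,28160,31671\}.
\]
\end{enumerate}
\end{maintheorem}

\section*{Global notation}

{\small
\begin{description}[style=multiline,leftmargin=3.4cm,labelwidth=2.9cm,
  itemsep=.25ex,parsep=0pt,topsep=.6ex]
\item[$\bar A$] the conjugate space of $A$, identified with its dual.
\item[$C_{ijk}$] $\Phi(e_i,e_j,e_k)$, for a fixed orthonormal basis $(e_i)$.
\item[$x^2$, $x^3$, $x\cdot y$] the tensors $x\otimes x$,
  $x\otimes x\otimes x$, and $\frac12(x\otimes y+y\otimes x)$.
\item[$vv^*$] the rank-one operator $w\mapsto(w,v)v$.
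\item[$\pi$, $S$, $T$] the product map, the square, and the exchange operator
  of Section~\ref{sec:balanced}.
\item[$\iota_1$, $\iota_2$, $\iota_3$] the maps
  $\bar A\otimes A\to A^{\otimes3}$ of \eqref{eq:iota}.
\item[$H$] the hexagon operator of Section~\ref{sec:hexagon}.
\item[$u$] the number $\alpha\delta+2\beta$.
\item[$N$] the dimension $\binom{m+1}2$ of $\Sym^2A$.
\item[$\mu_3$] the group of cube roots of unity.
\end{description}
}

\section{Balanced algebras}\label{sec:balanced}

\subsection{Contractions}

We describe a contraction of copies of $C$ and $\bar C$ by a trivalent graph.
A black vertex stands for $C$ and a white vertex for $\bar C$.  An edge joins
vertices of opposite colours and stands for a summation.  For an operator on
$A^{\otimes n}$, the inputs are the free edges at black vertices and the
outputs are those at white vertices.

Define $\pi:A\otimes A\to\bar A$ and the \emph{square}
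$S:A\otimes A\to A\otimes A$ by
\[
 (\pi v)_k=\sum_{i,j}C_{ijk}v_{ij},\qquad
 S_{kl,ij}=\sum_{p,q,r,s}C_{ipq}\bar C_{kqr}C_{jrs}\bar C_{lsp}.
\]
Let $\sigma$ interchange the two factors of $A\otimes A$.

\begin{lemma}\label{lem:square}
The identities \eqref{eq:balanced} are equivalent to
\begin{equation}
          \pi\pi^*=\delta,\qquad S=\alpha\,\pi^*\pi+\beta(1+\sigma).
                                                          \label{eq:square}
\end{equation}
In that case $S$ has eigenvalue $u=\alpha\delta+2\beta$ on the image of
$\pi^*$, eigenvalue $2\beta$ on its orthogonal complement in $\Sym^2A$, and
eigenvalue $0$ on $\Lambda^2A$.
\end{lemma}

\begin{proof}
In coordinates, $\tr L_x^2=\|\pi^*\bar x\|^2$, $\tr L_x^4=(Sx^2,x^2)$, and
$\|x*x\|=\|\pi x^2\|$.  Reflecting the square in its diagonals gives
$S=\sigma S=S\sigma$.  An operator $\Theta$ on $\Sym^2A$ is determined by the
numbers $(\Theta x^2,x^2)$, so the equivalence follows.  The eigenvalues can be
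read off from \eqref{eq:square}.
\end{proof}

For $(\delta,\alpha,\beta)=(98,10,11)$ we get $u=1002$, and $S\pi^*=u\pi^*$ is
the quintic identity of~\cite{Hoehn}.

\subsection{The exchange operator}

Regard elements of $\bar A\otimes A$ as matrices $X=(X_{pi})$, write $\one$ for
the identity matrix, and put $E=\one\one^*$.  Define
\begin{equation}
\begin{gathered}
 (\iota_1X)_{ijk}=\sum_p\bar C_{jkp}X_{pi},\qquad
 (\iota_2X)_{ijk}=\sum_p\bar C_{ikp}X_{pj},\\
 (\iota_3X)_{ijk}=\sum_p\bar C_{ijp}X_{pk}.
\end{gathered}                                              \label{eq:iota}
\end{equation}
For $i\ne j$, the product $\iota_i^*\iota_j$ is one and the same self-adjoint
operator $T$, the \emph{exchange operator}, with
\[
                     T_{qk,pi}=\sum_jC_{ijq}\bar C_{jkp}.
\]
For an operator $\Theta$ on $A\otimes A$, define $\Theta^\sharp$ on
$\bar A\otimes A$ by $\Theta^\sharp_{qk,pi}=\Theta_{kp,iq}$.  The definitions
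give
\begin{equation}
 1^\sharp=1,\qquad\sigma^\sharp=E,\qquad(\pi^*\pi)^\sharp=T,\qquad
 S^\sharp=T^2.                                             \label{eq:sharp}
\end{equation}
Hence \eqref{eq:square} is equivalent to
\begin{equation}
          T\one=\delta\one,\qquad T^2=\alpha T+\beta(1+E).  \label{eq:T}
\end{equation}

From now on $A$ is balanced and $m\geq4$.  Then $\iota_i^*\iota_i=\delta$.
Applying \eqref{eq:T} to $\one$ gives
\begin{equation}
                       \delta^2=\alpha\delta+\beta(m+1).    \label{eq:dimension}
\end{equation}
Since $\tr T=\|C\|^2=m\delta$, we also obtain $\tr T^2=m\delta^2$ and
$\tr T^3=m\delta u$.  More generally, the trace of $T^j$ on $\one^\perp$ is
$(m-1)t_j$, where
\begin{equation}
 t_0=m+1,\qquad t_1=\delta,\qquad t_2=\delta^2,\qquad
 t_{j+2}=\alpha t_{j+1}+\beta t_j.                          \label{eq:powers}
\end{equation}

\begin{lemma}\label{lem:beta}
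One has $\beta\geq0$.  If $\beta=0$, then $A$ is an orthogonal sum of
one-dimensional algebras.
\end{lemma}

\begin{proof}
The maps $\iota_i/\sqrt\delta$ are isometries, so $\|T\|\leq\delta$.  Thus
$\tr T^3\leq\delta\tr T^2$, which says $0\leq\delta^2-u=\beta(m-1)$.

If $\beta=0$, then $T^2=\delta T$, and the $\delta$-eigenspace has dimension
$m$.  It is defined by $\iota_1X=\iota_2X=\iota_3X$, so it consists of the
matrices which can be moved from any index of the cubic tensor to any other.
Two such matrices commute, as one sees by moving them past each other through
a third index and using $\pi\pi^*=\delta$.  The eigenspace is closed under
adjoints because $T$ preserves Hermitian matrices.  It is therefore the
algebra of all diagonal matrices in some orthonormal basis, and $C$ is diagonal
in that basis.
\end{proof}

Assume $\beta>0$.  Multiplying the product by $\lambda>0$ multiplies $T$ by
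$\lambda^2$.  We normalize so that the negative root of $z^2-\alpha z-\beta$ is
$-1$.  The other root is then $\beta=\alpha+1$, and \eqref{eq:dimension}
becomes
\begin{equation}
                    \beta m=(\delta-\beta)(\delta+1).       \label{eq:normalized}
\end{equation}
In particular $\delta>\beta$.  By \eqref{eq:powers}, the eigenvalues $\beta$
and $-1$ of $T$ on $\one^\perp$ have multiplicities
\begin{equation}
 f_+=\frac{(m-1)(m+1+\delta)}{\beta+1},\qquad
 f_-=\frac{(m-1)\delta(\delta-\beta)}{\beta+1}>0.           \label{eq:mult}
\end{equation}
The Gram operator of $\iota_1+\iota_2+\iota_3$ is $3(\delta+2T)$.  It is
positive semidefinite, and so
\begin{equation}
                                 \delta\geq2.               \label{eq:first}
\end{equation}

\section{The hexagon and the two inequalities}\label{sec:hexagon}

\subsection{The hexagon operator}

Let $H$ be the operator on $A^{\otimes3}$ whose graph is a cycle of length six,
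with free edges in the cyclic order
\[
                       x_1,\ y_3,\ x_2,\ y_1,\ x_3,\ y_2 .
\]
Here $x_i$ is the $i$th input and $y_i$ is the $i$th output, so that $x_i$ lies
opposite $y_i$.  The symmetries of the hexagon show that $H$ is self-adjoint
and commutes with permutations of the three factors.  Let $\gamma$ be a cyclic
permutation of the factors.

\begin{lemma}\label{lem:hexagon}
One has
\begin{equation}
 H\iota_3=\alpha^2\iota_3T+\beta(\iota_1+\iota_2)(T+\alpha)  \label{eq:Hiota}
\end{equation}
and
\begin{equation}
 \tr H=\tr T^3,\quad \tr H\gamma=m\delta^3,\quad
 \tr H^2=\tr T^6,\quad \tr H^2\gamma=\tr S^3.               \label{eq:Htraces}
\end{equation}
\end{lemma}

\begin{proof}
Composing with $\iota_3$ joins $x_1$ and $x_2$ to a new white vertex.  This
creates a square whose fourth vertex carries $y_3$.  Replace the square using
\eqref{eq:square}.  The term $\beta(1+\sigma)$ leaves two trees, with sum
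$\beta(\iota_1+\iota_2)T$.  The term $\alpha\pi^*\pi$ leaves another square,
with outputs $y_1$ and $y_2$, and contributes
\[
 \alpha(S\otimes1)\iota_1
       =\alpha\bigl(\alpha\iota_3T+\beta(\iota_1+\iota_2)\bigr).
\]
This proves \eqref{eq:Hiota}.

The graph of $\tr H$ is $K_{3,3}$, which is also the graph of $\tr T^3$.  The
graph of $\tr H\gamma$ is a ring of three double edges.  The graphs of
$\tr H^2$ and $\tr T^6$ are both the hexagonal prism.

For the last trace, join equally labelled free edges of the hexagons
\[
 (x_1,y_3,x_2,y_1,x_3,y_2)\quad\text{and}\quad(x_1,y_1,x_2,y_2,x_3,y_3),
\]
the second with its colours reversed.  The pairs $x_1y_3$, $x_2y_1$, $x_3y_2$
are adjacent in both, so they give three disjoint squares.  The six remaining
edges join two opposite vertices of each square to two opposite vertices of the
next.  This is the graph of $\tr S^3$.
\end{proof}

\subsection{The variance}

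Let $\Mcal$ be the orthogonal complement of $\Sym^3A$ in $\Sym^2A\otimes A$.
It is the multiplicity space of the two-dimensional representation of $S_3$ in
$A^{\otimes3}$.  An operator $\Theta$ commuting with $S_3$ therefore satisfies
\begin{equation}
        \tr(\Theta|\Mcal)=\tfrac13(\tr\Theta-\tr\Theta\gamma). \label{eq:mixed}
\end{equation}
The map $\iota=2\iota_3-\iota_1-\iota_2$ takes values in $\Mcal$, and
$\iota^*\iota=6(\delta-T)$.  Thus $\iota$ kills $\one$ and is injective on
$\one^\perp$.  By \eqref{eq:Hiota} and its permuted versions,
\begin{equation}
     H\iota=\iota\,h(T),\qquad h(z)=(\alpha^2-\beta)z-\alpha\beta. \label{eq:h}
\end{equation}
Let $\Kcal$ be the orthogonal complement of the image of $\iota$ in $\Mcal$.
It is invariant under $H$ and is killed by each $\iota_i^*$.

\begin{theorem}[Hexagon inequality]\label{thm:inequality}
One has $\delta\geq\alpha^2-2$.  If equality holds, then $H=-1$ on $\Kcal$.
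\end{theorem}

\begin{proof}
Put $q_j=3\tr(H^j|\Kcal)/(m-1)$.  We use \eqref{eq:mixed} and
\eqref{eq:Htraces}, and subtract the trace of $h(T)^j$ on $\one^\perp$.  Since
$\delta^2-u=\beta(m-1)$ and $\tr S^3=mu^3+\binom m2(2\beta)^3$, this gives
\begin{align*}
 q_0&=(m+1)(m-3),\\
 q_1&=-m\beta\delta-3\bigl((\alpha^2-\beta)t_1-\alpha\beta t_0\bigr),\\
 q_2&=t_6+\beta(\delta^4+\delta^2u+u^2)-u^3-4m\beta^3\\
 &\qquad-3\bigl((\alpha^2-\beta)^2t_2-2\alpha\beta(\alpha^2-\beta)t_1
                         +\alpha^2\beta^2t_0\bigr).
\end{align*}
The recursion \eqref{eq:powers} yields
\[
 t_6=(\alpha^4+3\alpha^2\beta+\beta^2)\delta^2
                     +(\alpha^3\beta+2\alpha\beta^2)\delta .
\]
Eliminating $m$ by \eqref{eq:dimension}, we find
\begin{align*}
 q_0&=\beta^{-2}\delta(\delta-\alpha)(\delta^2-\alpha\delta-4\beta),\\
 q_1&=-\delta(\delta^2-4\alpha\delta+6\alpha^2-4\beta),\\
 q_2&=\beta\delta^4+(\alpha\beta-\alpha^3)\delta^3
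   -(2\alpha^4-\alpha^2\beta+4\beta^2)\delta^2
   +(10\alpha^3\beta-8\alpha\beta^2)\delta .
\end{align*}
With $\beta=\alpha+1$, expansion of both sides verifies the factorization
\begin{equation}
\begin{split}
 q_0q_2-q_1^2={}&\frac{m\delta^2}{\beta}\,(\delta+2\beta)
       \bigl(\beta(\delta-\beta-2)+1\bigr)\\
       &\times(\delta-2)(\delta-\alpha^2+2).
\end{split}                                                 \label{eq:variance}
\end{equation}
Since $m\geq4$, the space $\Kcal$ is nonzero.  By Cauchy--Schwarz, the left
side is nonnegative and vanishes only if $H$ is scalar on $\Kcal$.

The factors in the first line of \eqref{eq:variance} are positive.  This needs
proof only for the last one, and only when $d=\delta-\beta$ lies in $(0,2)$.
In that range \eqref{eq:normalized} and $m\geq4$ give
$\beta\leq d(d+1)/(4-d)$, so
\[
                 1-\beta(2-d)\geq\frac{d(d-1)^2+(d-2)^2}{4-d}>0.
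\]
If $\delta>2$, the inequality follows.  If $\delta=2$, then $0<\beta<2$, so
$\alpha^2-2<0<\delta$.

When $\delta=\alpha^2-2$, the right side of \eqref{eq:variance} vanishes and
\[
              q_0=-q_1=\delta\,\alpha(\alpha-2)(\alpha^2-2\alpha-2).
\]
The scalar is therefore $q_1/q_0=-1$.
\end{proof}

Together with Section~\ref{sec:balanced}, this proves part~A.

\subsection{The Jordan case}

We use Springer's theorem in the following form~\cite{Springer,EKP}.  Let $F$
and $F'$ be nonzero cubic forms on a complex space of dimension at least four
and on its dual, with $\nabla F'(\nabla F(x))=F(x)x$.  Then $F$ is equivalent
either to the determinant of a simple Jordan algebra of degree three, or to
$x_1q(x_2,\ldots,x_m)$ with $q$ a nondegenerate quadratic form.

\begin{proof}[Proof of part~\textup B]
Regard $Y(x)=(x*x)*(x*x)$ and $Z(x)=\Phi(x,x,x)x$ as linear maps
$\Sym^4A\to A$.  The graphs in their inner products reduce to double edges,
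except for two copies of $K_{3,3}$ in $\|Y\|^2$.  Hence
\[
 \|Y\|^2=\tfrac13m\delta(\delta^2+2u),\qquad (Y,Z)=m\delta^2,\qquad
 \|Z\|^2=\tfrac14m\delta(m+3).
\]
If $\delta=2$, then $\delta^2+2u=8\beta$ and $\beta(m+3)=6$.  Equality holds in
Cauchy--Schwarz, so $Y$ is a nonzero multiple of $Z$.  Springer's theorem
applies to $C$ and a multiple of $\bar C$.

A matrix $X$ which annihilates $C$ in the Lie algebra action has trace zero,
because $(X\cdot C,C)$ is a nonzero multiple of $\delta\tr X$.  The form $x_1q$
is annihilated by $\operatorname{diag}(-2,1,\ldots,1)$, of trace $m-3$, and is
therefore excluded.  The condition $\pi\pi^*=\delta$ says that $C$ has minimal
norm in its $\mathrm{SL}(A)$-orbit.  Such vectors form a single unitary
orbit~\cite{KempfNess}.  Each of the four determinants thus gives at most one
normalized algebra.

Conversely, a maximal compact subgroup of the stabilizer of each determinant
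is irreducible on $A$ and has two inequivalent constituents on $\Sym^2A$.  For
an invariant Hermitian form, Schur's lemma gives \eqref{eq:square}.  The Lie
algebra of the stabilizer gives a nonzero kernel of $\iota_1+\iota_2+\iota_3$,
so equality holds in \eqref{eq:first}.
\end{proof}

\section{Roots from the trace identities}\label{sec:roots}

In this section and the next, $\delta=\alpha^2-2$.  With $a=\alpha-1$, the
parameters are
\begin{equation}
 \alpha=a+1,\quad\beta=a+2,\quad\delta=a^2+2a-1,\quad m=a^3+a^2-3a.
                                                          \label{eq:parameters}
\end{equation}
The conditions $\beta>0$, $\delta\geq2$, and $m\geq4$ give $a>\sqrt3$.  A
\emph{root} is a vector $r$ with
\[
                         (r,r)=a,\qquad r*r=(a+1)r,
\]
and its \emph{ray} is the set $\mu_3r$ of three roots.  So far we do not know
that a root exists.

\subsection{The moment tensors}

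Let $Q$ be the positive-definite operator $2+\pi^*\pi$ on $\Sym^2A$, and let
$\bar Q$ be its conjugate on $\Sym^2\bar A$.  Since $\delta+2=(a+1)^2$,
\begin{equation}
            Q^{-1}=\frac12\Bigl(1-\frac{\pi^*\pi}{(a+1)^2}\Bigr). \label{eq:Qinverse}
\end{equation}
For $y\in A$, let $\Xi_y$ be the symmetric four-linear form with
\[
 (a+3)\,\Xi_y(x,x,x,x)=4\Phi(x,x,x)(x,y)+3\bigl((x*x)*(x*x),y\bigr).
\]
We regard it as a linear map $\Sym^2A\to\Sym^2\bar A$, depending
conjugate-linearly on $y$.  Define a self-adjoint operator $W$ on
$\Sym^2A\otimes A$ by
\begin{equation}
 \bigl(W(v\otimes z),v'\otimes y\bigr)
         =\bigl(\bar Q^{-1}\Xi_yv,\Xi_zv'\bigr)
         \qquad(v,v'\in\Sym^2A).                            \label{eq:W}
\end{equation}

These definitions have the following origin.  If there were roots whose squares
formed a basis of $\Sym^2A$, we would expect $Q$ and $\Xi_y$ to be the same
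multiple of $\sum r^2(r^2)^*$ and $\sum(r,y)\bar r^{\otimes4}$.  Then $W$ would
be that multiple of $\sum r^3(r^3)^*$, and would be symmetric in all three
factors.  We prove this symmetry directly and then reverse the reasoning.

\begin{lemma}\label{lem:W}
For $x$, $y\in A$,
\begin{equation}
          \Xi_y(\pi^*\bar x)=(a+1)\,\bar Q\,(\overline{x\cdot y}). \label{eq:Xipi}
\end{equation}
Moreover, $(a+3)^2W$ is the compression to $\Sym^2A\otimes A$ of
\begin{equation}
 2H-4\sigma_{13}+\iota_3(1+E-T)\iota_3^*
      +2\iota_1(T-1)\iota_3^*+2\iota_3(T-1)\iota_1^*,        \label{eq:Wformula}
\end{equation}
where $\sigma_{13}$ interchanges the first and third factors.
\end{lemma}

\begin{proof}
Identify $\Sym^2\bar A$ with the symmetric bilinear forms on $A$.
Polarization gives
\[
                (a+3)\,\Xi_yx^2=\xi+\eta+\Phi(\theta,\cdot,\cdot),
\]
where
\begin{align*}
 \xi(v,w)&=\Phi(x,x,v)(w,y)+\Phi(x,x,w)(v,y),\\
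 \eta(v,w)&=2\bigl((x*v)*(x*w),y\bigr),\\
 \theta&=2(x,y)x+(x*x)*y .
\end{align*}
Let $\bar\pi:\Sym^2\bar A\to A$ be contraction with $\bar C$.  Then
$\bar\pi\xi=2(x*x)*y$.  The graph of $\bar\pi\eta$ is a square, so
\eqref{eq:square} gives
\[
                  \bar\pi\eta=2\alpha\,(x*x)*y+4\beta(x,y)x.
\]
Thus $\bar\pi(\xi+\eta)=2\beta\theta$.  As $\delta+2\beta=(a+1)(a+3)$, we get
$\bar\pi\,\Xi_yx^2=(a+1)\theta$.  Now $(\theta,w)=(Qx^2,w\cdot y)$ for every
$w\in A$, so this is \eqref{eq:Xipi}, by the symmetry of $\Xi_y$.

Let $\xi'$, $\eta'$, $\theta'$ be defined with $(x',z)$ in place of $(x,y)$.
For an operator $\Theta$ write
$\langle\Theta\rangle=(\Theta(x^2\otimes z),x'^2\otimes y)$.  By
\eqref{eq:Qinverse},
\begin{align*}
 2(a+3)^2\langle W\rangle
 &=(\xi+\eta,\xi'+\eta')+\bigl(4\beta+\delta-(a+3)^2\bigr)(\theta,\theta')\\
 &=(\xi+\eta,\xi'+\eta')-2(\theta,\theta').
\end{align*}
The following equalities only identify graphs and use no relation:
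\begin{align*}
 (\xi,\xi')&=2\langle\iota_3(1+E)\iota_3^*\rangle,&
 (\eta,\eta')&=4\langle H\rangle,\\
 (\xi,\eta')&=4\langle\iota_1T\iota_3^*\rangle,&
 (\eta,\xi')&=4\langle\iota_3T\iota_1^*\rangle,
\end{align*}
\[
 (\theta,\theta')=\langle4\sigma_{13}+2\iota_1\iota_3^*
                        +2\iota_3\iota_1^*+\iota_3T\iota_3^*\rangle .
\]
For example, both sides of the formula for $(\xi,\eta')$ equal
$4\Phi(x'*(x*x),x'*y,z)$.  Substitution proves \eqref{eq:Wformula}.
\end{proof}

\begin{proposition}[Symmetry of the sixth moment]\label{prop:symmetry}
The operator $W$ vanishes on $\Mcal$, and its image lies in $\Sym^3A$.  Its
partial trace over the last factor is $aQ$.
\end{proposition}

\begin{proof}
The compression of $\sigma_{13}$ acts on $\Mcal$ as $-\frac12$.  On $\Kcal$,
the last three terms of \eqref{eq:Wformula} vanish.  The first two give $2H+2$,
which is zero by Theorem~\ref{thm:inequality}.

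Let $X\in\one^\perp$.  Then
\[
 \iota_3^*\iota X=2(\delta-T)X,\qquad\iota_1^*\iota X=-(\delta-T)X,
\]
and compression replaces $\iota_1$ by $\frac12(\iota_1+\iota_2)$.  With
\eqref{eq:h}, this gives
\[
        (a+3)^2W\iota X=2\iota\bigl(h(T)+1-(\delta-T)(T-1)\bigr)X .
\]
On $\one^\perp$ we have
$(\delta-T)(T-1)=(\delta+1-\alpha)T-\delta-\beta$.  The parameters
\eqref{eq:parameters} satisfy
\[
           \delta+1-\alpha=\alpha^2-\beta,\qquad
           \delta+\beta=\alpha\beta-1.
\]
Hence $W\iota X=0$.  Thus $W$ kills $\Mcal$, and self-adjointness gives the
assertion about its image.

Joining $x_3$ to $y_3$ in the hexagon produces a ladder with three rungs.  This
is the graph of
\[
              T^3=(\alpha^2+\beta)T+\alpha\beta+\beta(\alpha+\delta)E.
\]
By \eqref{eq:sharp}, the partial trace of $H$ acts on $\Sym^2A$ as
$(\alpha^2+\beta)\pi^*\pi+\beta(2\alpha+\delta)$.  The partial trace of
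$\sigma_{13}$ is $1$.  Those of the last three terms of \eqref{eq:Wformula} are
$\pi^*\pi$ times $m+1-\delta$, $2(\delta-1)$, and $2(\delta-1)$.  The claim
follows from
\begin{align*}
 2\beta(2\alpha+\delta)-4&=2a(a+3)^2,\\
 2(\alpha^2+\beta)+m+3\delta-3&=a(a+3)^2. \qedhere
\end{align*}
\end{proof}

\subsection{Simultaneous diagonalization}

Put $M_j=\bar Q^{-1/2}\,\Xi_{e_j}Q^{-1/2}$ for $1\leq j\leq m$.

\begin{lemma}\label{lem:commute}
For all $j$, $k$, $l$ one has $M_kM_l^*M_j=M_jM_l^*M_k$.
\end{lemma}

\begin{proof}
For $v$, $v'\in\Sym^2A$ and $z\in A$, put
\[
 \Psi_{jk}(v,z,v')
    =\Xi_{e_k}\bigl(v',\,Q^{-1}\Xi_z^*\bar Q^{-1}\Xi_{e_j}v\bigr).
\]
This is a five-linear form on $A$.  The vector $\Xi_z^*\bar Q^{-1}\Xi_{e_j}v$
is the $j$th component of $W(v\otimes z)$.  By
Proposition~\ref{prop:symmetry}, $\Psi_{jk}$ is symmetric in its first three
arguments.  The matrices $\Xi_y$ are symmetric and $Q^t=\bar Q$, so
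transposition gives
\[
                    \Psi_{jk}(v,z,v')=\Psi_{kj}(v',z,v).
\]
Thus $\Psi_{jk}$ is also symmetric in its last three arguments, and hence in
all five.  The displayed equation now says $\Psi_{jk}=\Psi_{kj}$.
\end{proof}

\begin{theorem}[Existence of roots]\label{thm:roots}
There is a set $\Rcal$ of $N$ roots whose squares form a basis of $\Sym^2A$,
with
\begin{equation}
        \sum_{r\in\Rcal}r^2(r^2)^*=\frac{a^2-a}2\,(2+\pi^*\pi)
                                                          \label{eq:fourth}
\end{equation}
on $\Sym^2A$.  Distinct members of $\Rcal$ have inner product in
$\{0\}\cup\mu_3$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:commute} and its adjoint give
\[
        M_l^*M_j\,M_n^*M_k=M_l^*M_k\,M_n^*M_j=M_n^*M_k\,M_l^*M_j .
\]
The operators $M_l^*M_j$ therefore form a commuting family, closed under
adjoints.  Let $v_1,\ldots,v_N$ be an orthonormal basis of joint eigenvectors.
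For fixed $\nu$, the eigenvalues $(M_jv_\nu,M_lv_\nu)$ form a positive
semidefinite matrix.  Its $2\times2$ minors vanish by the first equality above.
It thus has the form $(r_j\bar r_l)$ for a vector $r=r^{(\nu)}\in A$, which is
determined up to a phase.

The partial trace in Proposition~\ref{prop:symmetry} says
$\sum_jM_j^*M_j=a$.  Hence each $r^{(\nu)}$ has norm $(r,r)=a$.  Equation
\eqref{eq:W} becomes
\[
 W=\sum_\nu\bigl(Q^{1/2}v_\nu\otimes r^{(\nu)}\bigr)
            \bigl(Q^{1/2}v_\nu\otimes r^{(\nu)}\bigr)^* .
\]
Every vector occurring in this sum lies in the image of $W$ and is therefore a
symmetric tensor.  This forces $Q^{1/2}v_\nu$ to be a multiple of the square of
$r^{(\nu)}$.  Let $\Rcal$ be the set of the $r^{(\nu)}$.  There are numbers
$w_r>0$ such that the vectors $\sqrt{w_r}\,Q^{-1/2}r^2$ are orthonormal and
\begin{equation}
     Q=\sum_rw_r\,r^2(r^2)^*,\qquad W=\sum_rw_r\,r^3(r^3)^*. \label{eq:weights}
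\end{equation}

By \eqref{eq:W} and \eqref{eq:Xipi},
\[
 \bigl(W(\pi^*\bar x\otimes z),\pi^*\bar x'\otimes y\bigr)
            =(a+1)^2\bigl(Q(x'\cdot z),x\cdot y\bigr).
\]
Insert the second formula of \eqref{eq:weights} and use
$(r^2,\pi^*\bar x')=(x',r*r)$.  The result is the identity
\[
 \sum_rw_r\bigl((r*r)\otimes r\bigr)\bigl((r*r)\otimes r\bigr)^*=(a+1)^2Q
\]
on $A\otimes A$, with $Q$ extended by zero on $\Lambda^2A$.  Each
$(r*r)\otimes r$ is therefore symmetric, so $r*r=\lambda_rr$.  The $r^2$ are
independent, and comparison with \eqref{eq:weights} gives $|\lambda_r|=a+1$.
Multiplying $r$ by a phase $\zeta$ multiplies $\lambda_r$ by $\bar\zeta^3$, so
we may choose the phases to make every $r$ a root.

Finally, \eqref{eq:Qinverse} gives
\[
            2(Q^{-1}r^2,s^2)=(r,s)^2-\overline{(r,s)}\qquad(r,s\in\Rcal).
\]
For $r\ne s$ the left side is zero, so $(r,s)\in\{0\}\cup\mu_3$.  For $r=s$ we
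get $w_r=2/(a^2-a)$, which proves \eqref{eq:fourth}.
\end{proof}

\section{The three-transposition group and uniqueness}\label{sec:group}

\subsection{Root maps}

The next two proofs follow the tensor criterion, the pairing lemma, and the
quadratic bound in~\cite[Section~2]{Hoehn}, with a general parameter $a$.  For
a root $r$, put $\tau_r(x)=x*r-(r,x)r$.  Then $\tau_r(r)=r$, and
$\tau_{\lambda r}=\lambda^2\tau_r$ for $\lambda\in\mu_3$.  If $g$ is a linear
or conjugate-linear automorphism, then $g\tau_rg^{-1}=\tau_{g(r)}$.

\begin{proposition}\label{prop:automorphism}
For every root $r$, the map $\tau_r$ is an antiunitary involution which
preserves the product.
\end{proposition}

\begin{proof}
The operator $L_r^2$ is self-adjoint and has eigenvalue $(a+1)^2$ on $r$.  By
\eqref{eq:balanced} and \eqref{eq:parameters},
\[
           \tr L_r^2=(a+1)^2+m-1,\qquad\tr L_r^4=(a+1)^4+m-1 .
\]
Thus $(L_r^2-1)^2$ has trace zero on $r^\perp$, and
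\begin{equation}
                       L_r^2x=x+(a+2)(x,r)r.                \label{eq:Lsquare}
\end{equation}
Write $L_rx=R\bar x$ and $\tau_rx=t\bar x$, where $t=R-rr^t$.  The matrix $t$
is symmetric, and \eqref{eq:Lsquare} gives $t\bar t=1$.  So $\tau_r$ is an
antiunitary involution.

The transform of $C$ by $\tau_r$ has the same norm as $C$.  The inner product
of the two tensors is $\sum C_{ijk}C_{i'j'k'}t_{ii'}t_{jj'}t_{kk'}$.  Expand
according to the number of factors $rr^t$.  The term with none is
$u\Phi(r,r,r)$, by $S\pi^*=u\pi^*$.  The terms with one, two, and three are
$\tr L_r^4$, $a(a+1)^3$, and $\Phi(r,r,r)^2$.  The total is
\[
 ua(a+1)-3\bigl((a+1)^4+m-1\bigr)+3a(a+1)^3-a^2(a+1)^2 .
\]
Since $u=a^3+3a^2+3a+3$, this equals
\[
                 a^5+3a^4-2a^3-7a^2+3a=m\delta=\|C\|^2 .
\]
The two tensors therefore coincide.
\end{proof}

\begin{proposition}\label{prop:complete}
The roots are exactly the $3N$ vectors in $\mu_3\Rcal$.  Let $r$ and $s$ be
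roots on distinct rays, and put $c=(r,s)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $c\ne0$, then $\tau_r(s)=\bar c\,s$ and $(\tau_r\tau_s)^2=c$.
\item If $c=0$, then $\tau_r(s)$ is orthogonal to $s$, and
$\tau_r\tau_s\tau_r=\tau_s\tau_r\tau_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z=r*s$.  The vector $\tau_r(s)=z-cr$ is a root.  Expanding its root
equation with \eqref{eq:Lsquare} gives
\[
         z*z=(a+1)z+2\bar c\,s+\bigl((a+3)\bar c^{\,2}-(a+1)c\bigr)r .
\]
Roots on distinct rays are linearly independent.  Interchange $r$ and $s$ and
compare the coefficients of $r$.  This gives $\bar c^{\,2}=c$, so
$c\in\{0\}\cup\mu_3$.

If finitely many roots on distinct rays have Gram matrix $B$, their squares
therefore have the positive-definite Gram matrix $(a^2-a)I+\bar B$.  There are
thus at most $N$ rays, and Theorem~\ref{thm:roots} supplies all of them.

In both cases $(s,\tau_r(s))=(a+1)c-\bar c^{\,2}=ac$.  If $|c|=1$, equality in
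Cauchy--Schwarz gives $\tau_r(s)=\bar c\,s$, whence
$\tau_r\tau_s\tau_r=c\,\tau_s$.  If $c=0$, then $\tau_r(s)=z=\tau_s(r)$, which
gives (b).
\end{proof}

This proves part~C.

\subsection{The ray graph}

Let $\Delta$ be the graph on the rays in which two distinct rays are adjacent
when they are not orthogonal.  We write $\Delta$ also for its adjacency matrix.

\begin{proposition}\label{prop:spectrum}
The graph $\Delta$ is connected and regular, and its eigenvalues are
\begin{equation}
 k=\tfrac12a^2(m-1),\qquad p=\tfrac12a(a^2-3),\qquad-a^2 .   \label{eq:spectrum}
\end{equation}
The number $a$ is an integer, and $a+3$ divides $60$.
\end{proposition}

\begin{proof}
The vectors $\bar r\otimes r$, for $r\in\Rcal$, have Gram matrix $a^2I+\Delta$.
Applying $\sharp$ to \eqref{eq:fourth} gives
\begin{equation}
 \sum_r(\bar r\otimes r)(\bar r\otimes r)^*=\frac{a^2-a}2\,(1+E+T).
                                                          \label{eq:frame}
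\end{equation}
The right side has eigenvalue $a^2+k$ on $\one$, and eigenvalues $a^2+p$ and
$0$ on $\one^\perp$.  Its nonzero eigenvalues are those of the Gram matrix, and
$\one$ corresponds to a constant vector.  Thus $\Delta$ is regular with simple
top eigenvalue $k$.  The eigenvalue $-a^2$ occurs because $p>0$ and
$\tr\Delta=0$.

Since $k$ is an integer, $a^2$ is rational.  The equation $a(a^2-3)=m-a^2$ then
shows that $a$ is rational and an algebraic integer.  By \eqref{eq:mult},
$a+3$ divides $(m-1)a\delta$.  This polynomial in $a$ takes the value $60$ at
$a=-3$.
\end{proof}

In particular only finitely many dimensions are possible, before any group
theory is used.

\begin{lemma}\label{lem:nonreal}
One cannot choose a root from each ray so that all inner products are real.
\end{lemma}

\begin{proof}
The Gram matrix would be $aI+\Delta$, which has the negative eigenvalue
$a-a^2$.
\end{proof}

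\subsection{Identification}

Let $\widehat G$ be generated by all the maps $\tau_r$.  It contains the
scalars $\mu_3$.  Let $G$ be the group that it induces on the rays, let $d_r$
be the image of $\tau_r$, and let $D$ be the set of the $d_r$.

\begin{lemma}\label{lem:group}
The set $D$ is a generating conjugacy class of $N$ $3$-transpositions of $G$,
with commuting graph $\Delta$.  The group $G$ has no nontrivial solvable normal
subgroup, and the kernel of $\widehat G\to G$ is $\mu_3$.
\end{lemma}

\begin{proof}
Neither $-1$ nor $0$ is an eigenvalue of $\Delta$.  Distinct vertices therefore
have distinct closed neighbourhoods and distinct open neighbourhoods.  By
Proposition~\ref{prop:complete}, the fixed set of $d_r$ is the closed
neighbourhood of the ray of $r$.  So distinct rays give distinct involutions,
and $d_rd_s$ has order two for adjacent rays and order three otherwise.  The
complement of $\Delta$ is connected, since $\Delta$ is strongly regular with
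$p>0$.  Hence $D$ is a single class.  A central element of $G$ fixes every ray
and is trivial.

Suppose $G$ has a nontrivial normal $\ell$-subgroup, with $\ell$ prime.  Since
it is not central, it contains $de$ for two distinct members $d$, $e$ of $D$.
Thus $\ell$ is $2$ or $3$.  For $f\in D$, the orders of $df$ and $ef$ have the
same part prime to $\ell$.  So $d$ and $e$ have the same closed neighbourhood
if $\ell=2$, and the same open neighbourhood if $\ell=3$.  Both are impossible.

A linear automorphism fixing all rays acts by the same scalar on adjacent rays,
and so lies in $\mu_3$.  A conjugate-linear one would fix a root in each ray,
contrary to Lemma~\ref{lem:nonreal}.
\end{proof}

Fischer's theorem~\cite{Fischer,Aschbacher}, in the form given in
\cite[Theorem~5.1 and Section~6]{HallShpectorov}, lists the finite
$3$-transposition groups without nontrivial solvable normal subgroups.  There
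are five exceptional pairs, with
\[
                     |D|=360,\ 3240,\ 3510,\ 31671,\ 306936,
\]
the last being $\Fi_{24}$.  The remaining pairs, and the two nontrivial
eigenvalues of their commuting graphs, are as follows:
\[
\begin{array}{l|l}
 \text{type}&\text{eigenvalues}\\ \hline
 \text{symmetric of degree }n&1,\quad3-n\\
 \text{symplectic or orthogonal over }\F_2,\ \text{unitary over }\F_4
                         &2^i-1,\quad-2^j-1\\
 \text{orthogonal over }\F_3&3^i,\quad-3^j
\end{array}
\]

\begin{theorem}[Uniqueness]\label{thm:unique}
One has $a=2$, $3$, or $9$, and $G$ is $S_7$, $\Omega_7(3).2$, or $\Fi_{24}$,
respectively.  For each value of $a$ there is at most one algebra up to
isomorphism.
\end{theorem}

\begin{proof}
Compare the list with \eqref{eq:spectrum}.  In the symmetric case $p=1$, so
$a=2$ and $n=7$.  In the second case $a^2-1$ is a power of two, so $a=3$; but
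then $p+1=10$, a contradiction.  Over $\F_3$, both $a$ and $(a^2-3)/2$ are
powers of three.  Hence $a=3$ and $|D|=378$, which is the class of reflections
generating $\Omega_7(3).2$.  Finally, the smallest values of $a$ allowed by
Proposition~\ref{prop:spectrum} are $2$, $3$, $7$, $9$.  They give
$N=21$, $378$, $69006$, $306936$.  The only exceptional possibility is
therefore $\Fi_{24}$, with $a=9$.

Let $\widehat G^+$ be the subgroup of linear maps in $\widehat G$.  It is a
central extension by $\mu_3$ of the simple group $G^+=A_7$, $\Omega_7(3)$, or
$\Fi_{24}'$.  Suppose that it splits.  Its derived subgroup and one map
$\tau_r$ then generate a complement to $\mu_3$ in $\widehat G$.  This
complement contains one map $\tau_s$ from each ray.  By
Proposition~\ref{prop:complete}(a), the corresponding roots have real inner
products, contrary to Lemma~\ref{lem:nonreal}.

The $3$-part of the Schur multiplier of $G^+$ has order three~\cite{Atlas}.
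Hence $\widehat G^+$ is the unique perfect triple cover of $G^+$, and an
automorphism of $G^+$ has a unique lift to it.  It follows that
$\widehat G=\widehat G^+\rtimes\langle\tau_r\rangle$ is determined by $a$,
together with the preimage $\widehat D$ of $D$.  The two identifications of the
centre of $\widehat G^+$ with $\mu_3$ are exchanged by an inner automorphism of
$\widehat G$.

The map $r\mapsto\tau_r$ is a bijection from the roots to $\widehat D$.  For
roots on distinct rays, Proposition~\ref{prop:complete} gives
\[
 (r,s)=\begin{cases}(\tau_r\tau_s)^2,&d_rd_s\text{ has order }2,\\
                      0,&d_rd_s\text{ has order }3.\end{cases}
\]
Within a ray we have $\tau_{\lambda r}=\lambda^2\tau_r$.  The Gram matrix of
all roots is thus determined by $a$.  Two algebras with the same $a$ therefore
admit a linear isometry matching their roots.  It preserves the product, since
$r*r=(a+1)r$ and the $r^2$ span $\Sym^2A$.
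\end{proof}

\section{Existence and the distance-regular graphs}\label{sec:graphs}

In this section $a\geq2$ is an integer, $m=a^3+a^2-3a$, and $k$ and $p$ are
given by \eqref{eq:spectrum}.  These values agree with those in part~E.  Put
\[
               \kappa=p+a=\tfrac12a(a^2-1),\qquad
               \lambda=\tfrac12a(m+1).
\]

\subsection{From rays to algebras}

\begin{proposition}\label{prop:converse}
Let $\Rcal$ be a set of $N$ vectors in $\mathbb C^m$ with $(r,r)=a$ and
$(r,s)\in\{0\}\cup\mu_3$ for $r\ne s$.  Suppose that their nonorthogonality
graph is strongly regular with eigenvalues \eqref{eq:spectrum}.  Then
\[
                 x*y=\frac1\kappa\sum_{r\in\Rcal}(r,x)(r,y)r
\]
defines a balanced algebra with parameters \eqref{eq:parameters}, whose set of
roots is $\mu_3\Rcal$.
\end{proposition}

\begin{proof}
The operator $\sum rr^*$ has trace $Na=m\lambda$, and its square has trace
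$N(a^2+k)=m\lambda^2$.  It is therefore the scalar $\lambda$.  We have
\begin{equation}
             (r,s)^2=(s,r)+(a^2-a)[r=s].                    \label{eq:hadamard}
\end{equation}
Since $\lambda+a^2-a=\kappa(a+1)$, this gives $s*s=(a+1)s$ for $s\in\Rcal$.
Equation \eqref{eq:hadamard} also shows that the $s^2$ have positive-definite
Gram matrix, so they form a basis of $\Sym^2\mathbb C^m$.  Moreover,
\[
 \sum_r(s,r)^2r^2=(a^2-a)s^2+\sum_r(r,s)r^2
                =\frac{a^2-a}2\,(2+\pi^*\pi)s^2 .
\]
Thus \eqref{eq:fourth} holds, and so does \eqref{eq:frame}.  By the hypothesis
on the graph, the left side of \eqref{eq:frame} has eigenvalue $a^2+k$ on
$\one$ and only the eigenvalues $a^2+p$ and $0$ on $\one^\perp$.  Hence
$T\one=\delta\one$, and $(T-a-2)(T+1)=0$ on $\one^\perp$.  Together with
\eqref{eq:dimension}, which the parameters satisfy, this is \eqref{eq:T}.  The
last assertion follows from Proposition~\ref{prop:complete}.
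\end{proof}

For $a=9$, the root rays of the Conway--Parker algebra satisfy these
hypotheses.  Indeed, by~\cite[Sections~2--4]{Hoehn} there are $306936$ of them,
with the required inner products, and their graph has rank three, valency
$31671$, and $3510$ triangles on each edge.  Its other eigenvalues are
therefore $351$ and $-81$.  The product in Proposition~\ref{prop:converse} is
the Conway--Parker product, since the two agree on the squares of the roots.

\begin{corollary}[Four contractions]\label{cor:four}
Let $A$ be any Hermitian algebra of dimension $783$.  It is isomorphic to the
complex Conway--Parker algebra if and only if
\[
 \bigl(\tr T,\tr T^2,\tr T^3,\tr T^4\bigr)
     =(76734,\ 7519932,\ 76887468,\ 934313184).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:mult}, the Conway--Parker algebra has
\[
               \tr T^j=98^j+57477\cdot11^j+555611\cdot(-1)^j,
\]
which gives these values.  In any Hermitian algebra, $\tr T=\tr\pi\pi^*$ and
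$\tr T^2=\tr(\pi\pi^*)^2$.  The first two values thus force $\pi\pi^*=98$, so
$T\one=98\cdot\one$.  All four then show that the positive semidefinite
operator $(T-11)^2(T+1)^2$ has trace zero on $\one^\perp$.  Hence \eqref{eq:T}
holds with $(\delta,\alpha,\beta)=(98,10,11)$, and Theorem~\ref{thm:unique}
applies.
\end{proof}

\subsection{The complex structure of an antipodal cover}

Let $\Gamma$ be a distance-regular graph with the array in part~E.  Each edge
lies in $a_1=(a+1)p$ triangles.  We use two known consequences of the array.
\begin{enumerate}[label=(\roman*)]
\item The graph $\Gamma$ is antipodal with $N$ fibres of size three.  Its
quotient is strongly regular with parameters $(N,k,a_1,3c_2)$
\cite[Section~4.2]{BCN}, and so has the eigenvalues \eqref{eq:spectrum}.
\item The array is that of $\mathrm{AT4}(p,a,3)$.  Hence the neighbours of any
vertex form a strongly regular graph with parameters $(k,a_1,2p-a,p)$ and
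eigenvalues $a_1$, $p$, $-a$ \cite{JKT,JKKrein}.
\end{enumerate}
A priori the cover could have monodromy group $S_3$.  To apply
Proposition~\ref{prop:converse}, we have to show that it is cyclic.

\begin{proposition}\label{prop:complex}
There is a set $\Rcal$ as in Proposition~\ref{prop:converse} such that $\Gamma$
is the graph on $\mu_3\Rcal$ in which $r$ and $s$ are adjacent when $(r,s)=1$.
\end{proposition}

\begin{proof}
\emph{The real representation.}
Let $A_i$ be the distance matrices of $\Gamma$, and put
\[
                      B=aI+A_1-\tfrac12A_3-\tfrac a2A_4 .
\]
Then $B$ kills the functions which are constant on fibres.  On functions with
zero sum on each fibre we have $A_2=0$, $A_3=-A_1$, $A_4=-1$, and
$A_1^2=k+a_1A_1$.  There $A_1$ has eigenvalues $\lambda-a$ and $-a$, and
$B=\frac32(a+A_1)$.  Thus $B$ is $\frac32\lambda$ times an orthogonal
projection, and its trace shows that the rank is $2m$.

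We identify the vertices with vectors spanning $\mathbb R^{2m}$, with Gram
matrix $B$.  The inner products $\langle v,w\rangle$ at distances $0,\ldots,4$
are $a$, $1$, $0$, $-\frac12$, $-\frac a2$.  Each fibre has sum zero, and
$\sum_{w\sim v}w=(\lambda-a)v$.

Let $F_v$ be the span of the neighbours of $v$, and let $P_v$ be the orthogonal
projection onto it.  By (ii), the Gram matrix of the neighbours has the simple
eigenvalue $a+a_1=\lambda-a$, belonging to $v$, and otherwise only the
eigenvalues $\kappa$ and $0$.  Taking its trace gives $\dim F_v=m$, and
\begin{equation}
                 \sum_{w\sim v}ww^t=\kappa P_v+p\,vv^t .     \label{eq:local}
\end{equation}
Put $\rho_v=2P_v-1$.

\emph{A complex structure attached to one fibre.}
Let $(v_0,v_1,v_2)$ be an ordered fibre.  Label each adjacent fibre as
$(w_0,w_1,w_2)$ with $w_i\sim v_i$.  Two neighbours of $v_0$ in adjacent fibres
are adjacent, because their distance is at most two.  It follows that
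$\langle w_1,z\rangle=-\frac12\langle w_0,z\rangle$ for all $z\sim v_0$, so
$P_{v_0}w_1=-\frac12w_0$.  The assignment $w_1\mapsto w_0$ is an isometry from
$F_{v_1}$ to $F_{v_0}$.  Hence these two spaces intersect trivially and span
$\mathbb R^{2m}$.

Also, $\rho_{v_0}$ fixes $w_0$ and interchanges $w_1$ and $w_2$; the same holds
with the indices permuted.  The isometry $J=\rho_{v_0}\rho_{v_1}$ therefore
satisfies
\[
                Jw_i=w_{i+1},\qquad Jv_i=v_{i+1},\qquad1+J+J^2=0 .
\]

\emph{Independence of the fibre.}
Let $v\sim w$.  A vertex $z$ at distance two from $v$ is adjacent to $c_2$
neighbours of $v$ and is at distance three from $2c_2$ of them.  By
\eqref{eq:local}, $\|P_vz\|^2=3c_2/(2\kappa)=a/2$.  If $z$ is at distance at
most one from $v$, then $\|P_vz\|^2=a$.  Applying \eqref{eq:local} at $w$ gives
\begin{equation}
 \tr P_vP_w=\frac a\kappa\Bigl(1+a_1+\frac{b_1}2-p\Bigr)=p+a^2-1 .
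                                                          \label{eq:angle}
\end{equation}

The $a_1$ common neighbours of $v$ and $w$ form a regular graph of valency
$2p-a$.  Their Gram matrix has eigenvalue $2p$ on the constant vector.  The
other eigenvalues have sum $p(a-1)(a+2)$ and sum of squares $pa(a-1)^2(a+2)$.
By Cauchy--Schwarz, at least $p(a+2)/a=p+a^2-3$ of them are nonzero.  The
vector $v-w$ is orthogonal to all common neighbours.  Hence $v$, $w$, and their
common neighbours span a subspace of $F_v\cap F_w$ of dimension at least
$n=p+a^2-1$.  By \eqref{eq:angle}, its dimension is exactly $n$, and $P_vP_w$
is the projection onto it.

Apply this to the three edges $v_iw_i$ between two adjacent fibres, and let $U$
be the sum of the three subspaces so obtained.  Then $\dim U=2n$.  The space
$U$ is spanned by whole fibres, on which $\rho_{v_i}$ and $\rho_{w_i}$ induce
the same permutation.  Thus $\rho_{v_i}=\rho_{w_i}$ on $U$.  On $U^\perp$, of
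dimension $2(m-n)$, the projections $P_{v_i}$ and $P_{w_i}$ have rank $m-n$ and
product zero.  Thus $\rho_{v_i}=-\rho_{w_i}$ on $U^\perp$.  In both cases
\[
                      \rho_{v_0}\rho_{v_1}=\rho_{w_0}\rho_{w_1}.
\]
Since $\Gamma$ is connected, a single isometry $J$ permutes every fibre
cyclically.

Let $J$ act as $e^{2\pi i/3}$.  This makes $\mathbb R^{2m}$ a Hermitian space of
dimension $m$, whose form has real part $\langle\ ,\ \rangle$.  The fibres
become $\mu_3$-orbits.  Vertices in distinct fibres have Hermitian inner
product $1$ at distance one, $0$ at distance two, and a primitive cube root of
unity at distance three.  Choose one vertex from each fibre and use (i).
\end{proof}

\begin{proof}[Proof of parts~\textup D and~\textup E]
Graphs with the arrays for $a=2$, $3$, $9$ exist: they are the Conway--Smith
graph and the graphs of $3.\Omega_7(3)$ and $3.\Fi_{24}$
\cite[Section~13.2]{BCN}, \cite{JKT}.  By Propositions~\ref{prop:complex}
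and~\ref{prop:converse}, each gives an algebra with parameters
\eqref{eq:parameters}.  Theorem~\ref{thm:unique} shows that there are no
others, and we have seen that the Conway--Parker algebra has $a=9$.  This
proves part~D.

By the same two propositions, any graph with the array in part~E is the graph
on all roots of such an algebra, with adjacency given by inner product $1$.
Theorem~\ref{thm:unique} gives $a\in\{2,3,9\}$ and determines the algebra, and
hence the graph.
\end{proof}

\begin{remark}
We have not classified the balanced algebras for which both inequalities are
strict.  Such algebras exist.  By Schur's lemma, an invariant cubic form of a
finite group is balanced whenever $A$ is irreducible and $\Sym^2A$ has just two
inequivalent constituents, as for the Klein cubic in five variables.  We have
also not decided whether the hypothesis on the graph in
Proposition~\ref{prop:converse} can be omitted.
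\end{remark}

\end{document}
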